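\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\fg}{\mathfrak g}\newcommand{\fk}{\mathfrak k}
\newcommand{\fp}{\mathfrak p}\newcommand{\fh}{\mathfrak h}
\newcommand{\ft}{\mathfrak t}\newcommand{\fa}{\mathfrak a}
\newcommand{\fn}{\mathfrak n}\newcommand{\fq}{\mathfrak q}
\newcommand{\fr}{\mathfrak r}\newcommand{\fm}{\mathfrak m}
\newcommand{\so}{\mathfrak{so}}\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\bC}{\mathbb C}\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}\newcommand{\bD}{\mathbb D}
\newcommand{\cB}{\mathcal B}\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\sD}{\mathsf D}\newcommand{\sH}{\mathsf H}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}\DeclareMathOperator{\im}{Im}
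\DeclareMathOperator{\Cas}{Cas}\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\rk}{rk}\DeclareMathOperator{\sgn}{sgn}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[equation]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Translation principle for Dirac cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a connected real reductive group with maximal compact subgroup $K$. When the ranks are equal, Mehdi, Pand\v zi\'c and Vogan proved a translation principle for the Dirac index. We prove one for Dirac cohomology itself, in any rank, for all modules of finite length and at all points of a coherent family. On each facet, the multiplicity spaces are computed by fixed finite matrices whose entries are polynomials in the infinitesimal character. The index theorem follows by taking Euler characteristics. We also decide when the multiplicities are constant under regular translation, for all modules with infinitesimal character. This happens exactly when the noncompact semisimple part of the Lie algebra is $0$, $\so(n,1)$ or $\fsl(3,\bR)$. For every other group they can jump along any algebraic cone in the parameters of that part.
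\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a maximal compact subgroup of a connected real reductive group $G$, and let $\fg=\fk\oplus\fp$ be the complexified Cartan decomposition. Fix a fundamental Cartan subalgebra $\fh=\ft\oplus\fa$, with Weyl group $W$, and let $\Lambda\subset\fh^*$ be the group of weights of finite-dimensional $(\fg,K)$-modules. A $(\fg,K)$-module $X$ of finite length, with regular generalized infinitesimal character $\lambda_0$, determines a coherent family of virtual modules $X_\lambda$, $\lambda\in\lambda_0+\Lambda$. For integrally dominant $\lambda$ we take $X_\lambda$ to be an actual module, the Jantzen--Zuckerman translate of $X$.

The Dirac operator $D$ acts on the tensor product of $X$ with a spin module $S$ for $\fp$. Vogan's \emph{Dirac cohomology} $H_D(X)$ is the case $j=0$ of the higher Dirac cohomology of Pand\v zi\'c and Somberg \cite{PS},
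\[
H^j_D(X)=(\Ker D\cap\im D^{2j})/(\Ker D\cap\im D^{2j+1}).
\]
Write $E_\gamma$ for the irreducible finite-dimensional $\fk$-module of infinitesimal character $\gamma\in\ft^*$, or $0$ if there is none. By \cite{HP,PS}, only the $E_{w\lambda}$ with $w\in W$ and $w\lambda\in\ft^*$ can occur in $H^j_D(X_\lambda)$.

For $\fa=0$, the Euler characteristic of $\bigoplus_jH_D^j$ is the Dirac index $I$. The main theorem of Mehdi, Pand\v zi\'c and Vogan \cite[Theorem 4.7]{MPV} is the formula
\begin{equation}\label{mpv}
I(X_\lambda)=\sum_{w\in W}a_w\widetilde E_{w\lambda}\qquad(\lambda\in\lambda_0+\Lambda),
\end{equation}
with integers $a_w$ independent of $\lambda$. Here $\widetilde E_\gamma$ is $E_\gamma$ with the sign given by Weyl's character formula. The conjecture on associated cycles made in \cite{MPV} was taken up in \cite{MPVZ}, and a twisted index for unequal rank was introduced in \cite{BPT}. Less is known about the cohomology. Mehdi and Parthasarathy \cite{MP} studied its relation to translation functors. Huang's parity theorem \cite{H} says that nothing cancels in the index of an irreducible module with regular infinitesimal character. In general, however, Dirac cohomology is not additive, and the method of \cite{MPV} does not reach it; this is pointed out in \cite{MPV} and again in \cite{DW}.

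In this paper we lift \eqref{mpv} to Dirac cohomology, with no condition on the rank. To $X$ and $w$ we attach one finite-dimensional $\bZ/2$-graded space $V_w$ and an odd operator $\delta_w(\lambda)$ on it, polynomial in $\lambda$, such that
\begin{equation}\label{intromain}
\Hom_\fk\big(E_{w\lambda},H^j_D(X_\lambda)\big)\cong
\frac{\Ker\delta_w(\lambda)\cap\im\delta_w(\lambda)^{2j}}{\Ker\delta_w(\lambda)\cap\im\delta_w(\lambda)^{2j+1}}
\end{equation}
for all $j$ and all regular $\lambda$ with $w\lambda\in\ft^*$. There is a formula of the same kind on each singular facet (Theorem \ref{main}). Outside the integrally dominant cone, $X_\lambda$ is to be replaced by a complex of modules representing it, and the same $\delta_w$ serves in all chambers. Formula \eqref{mpv} is a consequence (Corollary \ref{index}).

Suppose now that $X$ has an infinitesimal character. Then the multiplicity of $E_{w\lambda}$ in $H_D(X_\lambda)$, for regular $\lambda$, is given by a function which is upper semicontinuous, invariant under dilations, and of constant parity (Corollary \ref{conic}). The literal analogue of \eqref{mpv} would say that it is constant. Theorem \ref{dichotomy} settles this for every group. The analogue is true if the noncompact semisimple part of the Lie algebra is $0$, $\so(n,1)$ or $\fsl(3,\bR)$. For any other group, and a suitable $w$, \emph{every} function of the parameters of that part with the three properties just listed occurs. On walls even the invariance under dilations is lost. For split groups of equal rank, the nonvanishing set of $H_D(X_\lambda)$ on a wall can be the solution set of any polynomial equation (Theorem \ref{split}).

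The proof identifies Kostant's Dirac operator, on an open cell of the flag variety, with an equivariant de Rham differential. Related links between Kostant's operators and equivariant cohomology are due to Evens and Lu \cite{EL} and to Alekseev and Meinrenken \cite{AM}. Our contracting homotopies are those familiar from equivariant localization. The jump loci are analogues of support varieties \cite{AB}, and Section \ref{sec:split} adapts constructions of Eisenbud \cite{E} and Carlson \cite{C}.

\section{Setting}

As in \cite{MPV}, $G$ is connected and finitely covers a closed subgroup of some $GL(n,\bR)$ stable under transposition. Let $\theta$ be the Cartan involution, $T$ a maximal torus of $K$, and $\fh=\ft\oplus\fa$ the centralizer of $\ft$. Real Lie algebras carry a subscript $0$. We use the trace form $\ip{\ }{\ }$ to identify $\fh$, $\ft$ and $\fa$ with their duals, and write $\zeta=\zeta_\ft+\zeta_\fa$ for $\zeta\in\fh$. A weight is \emph{real} if it lies in $i\ft_0+\fa_0$. A \emph{facet} is a set of real weights obtained by prescribing a sign $+$, $0$ or $-$ for each root. When $K$ and $T$ act on varieties, we mean their complexifications.

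Clifford algebras have the relation $v^2=-\ip vv$. Spin modules are irreducible $\bZ/2$-graded modules, and tensor products and commutators are graded. If $\dim\fp$ is odd, $S$ is thus the sum of the two ungraded spin modules, which merely doubles the usual Dirac cohomology. Let $c$ be the Clifford action of $\fa$ on its spin module $S_\fa$, and put
\[
s=\dim S_\fa=2^{\lceil(\dim\fa)/2\rceil}.
\]
We shift Casimir elements so that $\Cas$ acts by $\ip\lambda\lambda$ at infinitesimal character $\lambda$.

Let $\fr\subset\fg$ be a reductive subalgebra on which the form is nondegenerate. Kostant's cubic Dirac operator $D(\fg,\fr)$ acts on $Y\otimes S_{\fg/\fr}$ for any $\fg$-module $Y$, and $D=D(\fg,\fk)$. A subscript $\Delta$ indicates the diagonal action of $\fr$. We use three facts from \cite{Ko,HPR}. The first two are
\begin{align}
D(\fg,\fr)^2&=-\Cas_\fg+\Cas_{\fr_\Delta},\label{square}\\
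D(\fg,\fr_1)&=D(\fg,\fr)+D_\Delta(\fr,\fr_1)\qquad(\fr_1\subset\fr),\label{stages}
\end{align}
where the two summands in \eqref{stages} anticommute. Third, for a Borel subalgebra $\fh+\fn$ one can identify $S_{\fg/\fh}$ with $\bigwedge\fn^*\otimes\bC_{\rho(\fn)}$ so that
\begin{equation}\label{halves}
D(\fg,\fh)=d+\partial .
\end{equation}
Here $d$ is the differential of $\fn$-cohomology and $\partial$ has degree $-1$. We write $\bD=D(\fg,\ft)$.

\section{Multiplicity spaces}

By a \emph{pair} $(V,\delta)$ we mean a $\bZ/2$-graded vector space with an odd operator; $\delta^2$ need not vanish. Put
\[
\sH^j(V,\delta)=(\Ker\delta\cap\im\delta^{2j})/(\Ker\delta\cap\im\delta^{2j+1}).
\]
The pair is \emph{contractible} if $\delta h+h\delta=1$ for an odd operator $h$. Such an $h$ commutes with $\delta^2$. We write $V\sim V'$ if two pairs become isomorphic after adding contractible pairs. Part (c) of the next lemma is the usual Gaussian elimination for complexes, extended to pairs.

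\begin{lem}\label{gauss}
Let $(V,\delta)$ be a pair. All subspaces below are graded.
\begin{enumerate}
\item[(a)] Equivalent pairs have isomorphic $\sH^j$ for all $j$.
\item[(b)] Let $V'\subset V$ be $\delta$-stable, with a $\delta^2$-stable complement. If $V'$ or $V/V'$ is contractible, then $V\cong V'\oplus V/V'$.
\item[(c)] Let $V=V_0\oplus A\oplus B$ with $\delta^2$-stable summands, and suppose that the component $\varphi:A\to B$ of $\delta$ is invertible. Then
\[
(V,\delta)\sim(V_0,\ \delta_{00}-\delta_{0A}\varphi^{-1}\delta_{B0}).
\]
\end{enumerate}
\end{lem}

\begin{proof}
(a) In a contractible pair, $v=\delta^{2j}u\in\Ker\delta$ gives $v=\delta hv=\delta^{2j+1}hu$.

(b) Let $h$ be the contraction. In the first case, take a retraction $p:V\to V'$ commuting with $\delta^2$. Then $\delta hp+hp\delta$ is a retraction commuting with $\delta$. In the second case, replace a section $i$ by $\delta ih+ih\delta$.

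(c) The subspace $A\oplus\delta A$ is $\delta$-stable and has complement $V_0$. It is contracted by $h(a)=0$, $h(\delta a)=a$. The operator on the quotient is the stated one, and (b) applies.
\end{proof}

For a $(\fg,T)$-module $Y$ and $\gamma\in\ft^*$, define the pair
\[
\sD_\gamma(Y)=\big((Y\otimes S_{\fg/\ft})_\gamma,\ \bD\big),
\]
where the subscript denotes the weight space. For a bounded complex $Y^\bullet$, let $\sD_\gamma(Y^\bullet)$ be the total pair. Its operator on the $p$-th term is the differential of $Y^\bullet$ plus $(-1)^p\bD$. In both cases the square of the operator is $\ip\gamma\gamma-\Cas_\fg$. These pairs vanish unless $\gamma$ is real.

\begin{prop}\label{mult}
For a $(\fg,K)$-module $Y$,
\[
\sD_\gamma(Y)\sim\big(\Hom_\fk(E_\gamma,Y\otimes S),D\big),
\]
with the parity shifted by the length of the element of $W_\fk$ that makes $\gamma$ dominant. In particular $\sH^j(\sD_\gamma(Y))\cong\Hom_\fk(E_\gamma,H^j_D(Y))$.
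\end{prop}

\begin{proof}
Write $S_{\fg/\ft}=S\otimes S_{\fk/\ft}$, with the weight $\rho_\fk$ of $S_{\fk/\ft}$ even. By \eqref{stages},
\[
\sD_\gamma(Y)=\bigoplus_\mu\Hom_\fk(E_\mu,Y\otimes S)\otimes(E_\mu\otimes S_{\fk/\ft})_\gamma,
\]
summed over $\fk$-dominant $\mu$, with operator $D+D'$, where $D'=D(\fk,\ft)$. On the $\mu$-summand, $(D')^2$ is the scalar $b=\ip\gamma\gamma-\ip\mu\mu$. If $b\ne0$, then $D'/2b$ is a contraction. The weights of $E_\mu\otimes S_{\fk/\ft}$ with $b=0$ are the extremal weights $u\mu$, $u\in W_\fk$. Each has multiplicity one and the parity of $u$.
\end{proof}

\section{Coherent families of complexes}\label{sec:coh}

Fix a regular $\lambda_0\in\fh^*$. Choose positive roots $R^+$ so that no $\ip{\lambda_0}{\alpha^\vee}$ with $\alpha\in R^+$ is a negative integer. An element of $\lambda_0+\Lambda$ is \emph{integrally dominant} if it has the same property.

Let $\cB$ be the flag variety. For $w\in W$, let $y_w\in\cB$ be the Borel subalgebra containing $\fh$ with roots $-wR^+$. Let $\fn_w$ be the nilpotent subalgebra with roots $wR^+$, and put $U_w=\exp(\fn_w)y_w$. These open cells cover $\cB$. For $\nu\in\Lambda$, let $\cO(\nu)$ be the equivariant line bundle whose fibre at $y_w$ has weight $w\nu$.

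Let $\widetilde\cD$ be the universal sheaf of twisted differential operators on $\cB$. Its centre $S(\fh)$ is normalized so that $Z(\fg)$ maps to it by the Harish-Chandra homomorphism, and so that it acts on $\cO(\nu)$ by $\nu+\rho$. A \emph{module of twist $\lambda$} is a $T$-equivariant quasi-coherent $\widetilde\cD$-module $M$ on which the centre acts by $\lambda+x$, where $x\in\fh^*\otimes\End M$ has nilpotent components. Then $M(\nu)=M\otimes\cO(\nu)$ has twist $\lambda+\nu$, with the same $x$. We need the following standard results.
\begin{enumerate}
\item[(L1)] For integrally dominant $\lambda$, modules of twist $\lambda$ have no higher cohomology. If $\lambda$ is also regular, $\Gamma$ is an equivalence onto $(\fg,T)$-modules with generalized infinitesimal character $\lambda$, and $x$ is determined by the action of $Z(\fg)$. Irreducible $(\fg,K)$-modules correspond to simple $K$-equivariant modules, which are holonomic. See \cite{BB1} and \cite[\S2]{BG}.
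\item[(L2)] Let $M$ have regular twist $\lambda$, not necessarily dominant, and let $\lambda+\nu$ lie in the closure of the integral chamber of $\lambda$. For any open $U$, the translate of $\Gamma(U,M)$ to $\lambda+\nu$ is $\Gamma(U,M(\nu))$. Indeed, if $F$ is irreducible with extremal weight $\nu$, then $M\otimes F$ is filtered by the $M(\mu)$, with $\mu$ a weight of $F$, and $\lambda+\mu\in W(\lambda+\nu)$ only for $\mu=\nu$. See \cite[Lemma 7.2.18]{V} and the proof of \cite[Proposition 2.8]{BG}.
\item[(L3)] At a regular infinitesimal character, the derived localizations for two choices of $R^+$ differ by an intertwining functor. These functors and their inverses preserve holonomicity \cite{BB2}.
\end{enumerate}

Let $\cC$ be the category of finite length $(\fg,K)$-modules killed by a fixed, arbitrary power of the maximal ideal $\fm_{\lambda_0}\subset Z(\fg)$. Let $X\in\cC$, with localization $M$. For $\lambda\in\lambda_0+\Lambda$, let $X^\bullet_\lambda$ be the \v Cech complex
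\[
X^q_\lambda=\bigoplus_{I\subset W,\ |I|=q+1}\Gamma\big(U_I,M(\lambda-\lambda_0)\big),\qquad U_I=\bigcap_{w\in I}U_w .
\]
It is a complex of $(\fg,T)$-modules, whose cohomology groups are $(\fg,K)$-modules of finite length. By the filtration in (L2), their alternating sums form the coherent family through $X$. For integrally dominant $\lambda$, the complex resolves the translate $X_\lambda$.

On $\sD_{w\lambda}(X_\lambda^\bullet)$ the square of the operator is
\begin{equation}\label{curv}
-2\ip\lambda x-\ip xx .
\end{equation}
To use Lemma \ref{gauss} we need decompositions stable under this operator. The components of $x$ are endomorphisms of $X$, so every decomposition that is natural in $X$ is stable. Such decompositions exist for a general reason.

\begin{lem}\label{functors}
Let $P^\bullet$ be a bounded complex of exact $\bC$-linear functors from $\cC$ to vector spaces. Then $P^\bullet=P_0^\bullet\oplus A^\bullet\oplus B^\bullet$ naturally, where the differential maps $A^\bullet$ isomorphically onto $B^\bullet$, and $P_0^\bullet$ is a subcomplex with
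\[
\dim P_0^i(X)=\sum_{L\ \mathrm{irreducible}}[X:L]\,\dim H^i(P^\bullet(L)).
\]
\end{lem}

\begin{proof}
By Harish-Chandra's finiteness theorems, $\cC$ has finitely many irreducible objects and enough projectives. The projectives are obtained from the modules $U(\fg)\otimes_{U(\fk)}E$, with $E$ a finite-dimensional $K$-module, by factoring out the chosen power of $\fm_{\lambda_0}$. So $\cC$ is the category of finite-dimensional modules over a finite-dimensional algebra. Exact functors on it are given by flat right modules, and these are projective \cite{B}. Split the resulting complex of projectives modulo the radical into its cohomology and an acyclic part. Since the radical is nilpotent, the acyclic part lifts to a direct summand $A^\bullet\oplus B^\bullet$. The differential of the complement $P_0^\bullet$ vanishes on irreducible modules, and the dimension formula follows by exactness.
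\end{proof}

\begin{prop}\label{cech}
Let $\lambda$ be integrally dominant. Let $X\mapsto M^\bullet$ be a termwise exact functor from $\cC$ to bounded complexes of modules of twist $\lambda$, and let $\check C(M^\bullet)$ be the total \v Cech complex. Then
\[
\sD_\gamma(\Gamma(\cB,M^\bullet))\sim\sD_\gamma(\check C(M^\bullet)),
\]
provided $\Cas_\fg$ acts on $M^\bullet$ through an endomorphism of $X$. In particular, $\sD_\gamma(X_\lambda)\sim\sD_\gamma(X_\lambda^\bullet)$.
\end{prop}

\begin{proof}
The augmented \v Cech complex of each $M^p$ is exact, so it splits naturally by Lemma \ref{functors}. The same holds for the $\gamma$-weight space of its tensor product with $S_{\fg/\ft}$. The right side is therefore $V_0\oplus A\oplus B$, where $V_0$ is the left side and the \v Cech differential maps $A$ isomorphically onto $B$. The other terms of the operator preserve the \v Cech degree, so $\varphi:A\to B$ is triangular and invertible. Now apply Lemma \ref{gauss}(c), with $\delta_{B0}=0$.
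\end{proof}

\section{The Dirac operator on an open cell}

On $U_w$ we have $\widetilde\cD=\cD_{U_w}\otimes S(\fh)$, where $\cD_{U_w}$ is generated by functions and $\fn_w$. Let $M$ have twist $\lambda$, and let $U\subset U_w$ be a $T$-stable affine open set. Since $\fn_w$ frames the tangent bundle, the de Rham complex
\[
\Omega(U,M)=\Gamma(U,M)\otimes\textstyle\bigwedge\fn_w^*
\]
has the differential $d$ of \eqref{halves}. For $\xi\in\fh$, let $\iota(\xi)$ be contraction with the vector field of $\xi$, and let $L(\xi)=[d,\iota(\xi)]$ be the Lie derivative. Put
\[
\Omega_w(U,M)=\{\omega\in\Omega(U,M): L(\xi)\omega=-\ip{wx}{\xi}\omega\ \text{ for all }\xi\in\ft\}.
\]
If we trivialize $\cO(\nu)$ on $U_w$ by an $\fn_w$-invariant section, the complexes $\Omega_w(U,M(\nu))$ and $\Omega_w(U,M)$ coincide. We give $\Omega_w(U,M)\otimes S_\fa$ the parity coming from $S_{\fg/\ft}$.

\begin{prop}\label{local}
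Let $\gamma\in\ft^*$.
\begin{enumerate}
\item[(a)] If $\gamma\ne w\lambda$, then $\sD_\gamma(\Gamma(U,M))$ is contractible.
\item[(b)] If $\gamma=w\lambda$, its underlying space is $\Omega_w(U,M)\otimes S_\fa$. The operator $\bD$ is $d$ plus terms of form degree $\le0$, and it is conjugate, naturally in $M$, to
\begin{equation}\label{model}
d+\iota\big(2w\lambda+(wx)_\ft\big)+c\big((wx)_\fa\big).
\end{equation}
\end{enumerate}
\end{prop}

\begin{proof}
Consider the algebra
\[
\cE=\big(\cD(U_w)\otimes\End\textstyle\bigwedge\fn_w^*\big)^\fh\otimes S(\fh)\otimes C(\fa),
\]
graded by form degree. It acts on $\Omega(U,M)\otimes S_\fa$. We claim that the differential $[d,\cdot\,]$ on $\cE$ has no cohomology in negative degrees. In affine coordinates $z_i$, the algebra in parentheses is the Weyl--Clifford algebra on generators $z_i,dz_i,\partial_i,\iota_{\partial_i}$. We have $[d,z_i]=dz_i$ and $[d,\iota_{\partial_i}]=\partial_i$. Symmetrization identifies this algebra, as a complex, with the graded symmetric algebra of an acyclic complex. Its cohomology is therefore $\bC$, in degree $0$. As $\fh$ acts semisimply, the claim follows.

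Let $\mu$ be the central $\fh^*$-valued element of $\cE$ which acts as $w(\lambda+x)$. An element $\xi\in\fh\subset\fg$ acts on sections as its vector field plus $\ip{\mu-w\rho}{\xi}$. Hence the diagonal action of $\fh$ on $\Gamma(U,M)\otimes S_{\fg/\fh}$ is given by $\eta=L+\mu$, which is also central in $\cE$. By \eqref{square}--\eqref{halves},
\[
\bD=d+c(\eta_\fa)+\partial,\qquad \bD^2=\ip{\eta_\ft}{\eta_\ft}-\ip\mu\mu .
\]
Put $\bD'=d+c(\mu_\fa)+\iota(\eta_\ft+\mu_\ft)$. Then
\[
(\bD')^2=-\ip{\mu_\fa}{\mu_\fa}+\ip{\eta_\ft+\mu_\ft}{\eta_\ft-\mu_\ft}=\bD^2 .
\]

We show that $\bD$ and $\bD'$ are conjugate in $\cE$. Suppose that a conjugate $\bD_1$ of $\bD$ agrees with $\bD'$ in degrees $>-k$, where $k\geq0$. Let $e$ be the degree $-k$ part of $\bD_1-\bD'$. At the start, $k=0$ and $\bD_1=\bD$, and
\[
e=c(L_\fa)=\Big[d,\sum_i\iota(\xi_i)c(\xi_i)\Big]
\]
for an orthonormal basis $\xi_i$ of $\fa$. For $k>0$ we use $\bD_1^2=(\bD')^2$, which holds because $\bD^2$ is central. In degree $1-k$ it says $[d,e]=0$. In both cases $e=[d,u]$, with $u$ even and of degree $-k-1$. Then $(1+u)\bD_1(1+u)^{-1}$ agrees with $\bD'$ in degrees $\ge-k$. The grading is bounded, so the process ends.

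On the $\gamma$-weight space, $\eta_\ft=\gamma$. This gives (b). For (a), note that on this space
\[
[\bD',\iota(\xi)]=\ip{\gamma-\mu}{\xi}\quad(\xi\in\ft),\qquad
[\bD',c(\xi)]=-2\ip\mu\xi\quad(\xi\in\fa).
\]
If $\gamma\neq w\lambda$, one of these central elements is a nonzero scalar plus a nilpotent operator. Dividing by it gives a contraction.
\end{proof}

\section{Translation principle}

By Propositions \ref{mult} and \ref{cech}, for integrally dominant $\lambda$ we have
\[
\Hom_\fk(E_\gamma,H^j_D(X_\lambda))\cong\sH^j(\sD_\gamma(X^\bullet_\lambda)).
\]
Thus the following theorem contains \eqref{intromain}.

\begin{thm}\label{main}
Let $X$ be a $(\fg,K)$-module of finite length with regular generalized infinitesimal character $\lambda_0$. Let $\lambda$ range over $\lambda_0+\Lambda$.
\begin{enumerate}
\item[(a)] If $\gamma\notin W\lambda$, then $\sD_\gamma(X^\bullet_\lambda)$ is contractible.
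\item[(b)] For each $w\in W$ there are a finite-dimensional $\bZ/2$-graded space $V_w$ and a polynomial map $\delta_w$ from $\fh^*$ to the odd operators on $V_w$, such that
\[
\sD_{w\lambda}(X_\lambda^\bullet)\sim(V_w,\delta_w(\lambda))
\]
for all regular $\lambda$ with $w\lambda\in\ft^*$.
\item[(c)] For each $w\in W$ and each facet $\Phi$ there are $V_{\Phi,w}$ and $\delta_{\Phi,w}$ of the same kind, such that
\[
\sD_{w\lambda}(X_\lambda^\bullet)\sim(V_{\Phi,w},\delta_{\Phi,w}(\lambda))
\]
for all $\lambda\in\Phi$ with $w\lambda\in\ft^*$.
\end{enumerate}
The spaces are exact functors of $X\in\cC$, and the operators are natural in $X$.
\end{thm}

\begin{proof}
{\it Step 1: discarding cells.} Let $J=\{u\in W:u\lambda=\gamma\}$. The \v Cech terms with $I\not\subset J$ form a subcomplex. Each gives a contractible pair, by Proposition \ref{local}(a) for some $u\in I\setminus J$. By repeated use of Lemma \ref{gauss}(b), they can all be discarded. What remains is the \v Cech complex of the cells $U_u$, $u\in J$. This proves (a). The argument applies equally to the total \v Cech complex of any bounded complex of modules of twist $\lambda$.

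{\it Step 2: regular $\lambda$.} Here $J=\{w\}$. We are left with the space $\Omega_w(U_w,M)\otimes S_\fa$, which does not depend on $\lambda$, and the operator \eqref{model}, which is affine in $\lambda$.

Apply Lemma \ref{functors} to $X\mapsto(\Omega_w(U_w,M),d)$. For irreducible $X$, this complex is a direct summand of the de Rham complex of a holonomic module, so it has finite-dimensional cohomology. After tensoring with $S_\fa$ we get a natural decomposition $V_w\oplus A\oplus B$, with $V_w$ finite-dimensional and $d:A\to B$ invertible. The summands are stable under \eqref{curv}. The component $A\to B$ of \eqref{model} is $d(1+n(\lambda))$, where $n(\lambda)$ is affine in $\lambda$ and lowers the form degree. Its inverse is a finite geometric series, and so is polynomial in $\lambda$. Lemma \ref{gauss}(c) now gives a polynomial family on $w^{-1}\ft^*$, which we extend to $\fh^*$ by a linear projection.

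{\it Step 3: making a facet dominant.} We may suppose that there is $\lambda_1\in\Phi\cap(\lambda_0+\Lambda)$ with $w\lambda_1\in\ft^*$. Choose positive roots $R_2^+$ for which $\Phi$ is dominant, and put $\lambda_2=\lambda_1+2\rho(R_2^+)$. Let $M^p$ be the localization of the $(\fg,T)$-module $X^p_{\lambda_2}$ with respect to $R_2^+$. It is an exact functor of $X$. By (L1), its operator $x$ is the one induced from $X$. For irreducible $X$, the module $X^p_{\lambda_2}$ is the derived global sections of a holonomic module, namely a sum of direct images from the affine sets $U_I$. So $M^p$ is then holonomic, by (L3).

Applying (L2) to both positive systems gives
\[
X^\bullet_\lambda\cong\Gamma\big(\cB,M^\bullet(\lambda-\lambda_2)\big)\qquad(\lambda\in\Phi).
\]
For the rest of the proof, cells and line bundles refer to $R_2^+$. Let $W_\Phi$ be the pointwise stabilizer of $\Phi$. By Proposition \ref{cech} and Step 1, $\sD_{w\lambda}(X^\bullet_\lambda)$ is equivalent to the total pair
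\begin{equation}\label{total}
\bigoplus_p\ \bigoplus_{\emptyset\ne I\subset wW_\Phi}\sD_{w\lambda}\big(\Gamma(U_I,M^p(\lambda-\lambda_2))\big).
\end{equation}

{\it Step 4: translating along the facet.} Let $\fq\supset\fh$ be the parabolic subalgebra whose roots are those nonnegative on $w\Phi$. For $u\in wW_\Phi$ we have $\fn_u\subset[\fq,\fq]$, and $U_u$ lies in the open orbit of the corresponding parabolic subgroup. The weight $\nu=\lambda-\lambda_1$ is fixed by $W_\Phi$, so $w\nu$ extends to a character of $\fq$. On the open orbit, $\cO(\nu)$ therefore has a nowhere vanishing section $\sigma_\nu$ transforming by that character. It is $\fn_u$-invariant for all $u\in wW_\Phi$ at once.

Multiplication by $\sigma_\nu$ identifies the spaces \eqref{total} for $\lambda_1$ and $\lambda$. It preserves the \v Cech differential, the differential of $M^\bullet$, and the de Rham differential of every cell involved. It changes the action of $Z\in\fg$ by multiplication by the function $Z\sigma_\nu/\sigma_\nu$. On the dense set $U_w$ this function is $gy_w\mapsto\ip{w\nu}{\Ad(g)^{-1}Z}$, for $g\in\exp\fn_w$, which is linear in $\nu$. So \eqref{total} is a fixed space with an operator affine in $\lambda$.

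For each $I$ choose $u\in I$, and decompose $\Omega_u(U_I,M^p)\otimes S_\fa$ as in Step 2. Summing over $p$ and $I$ gives a natural decomposition $V_{\Phi,w}\oplus A\oplus B$ of \eqref{total}, with $V_{\Phi,w}$ finite-dimensional. Up to signs, the component $A\to B$ is again $d(1+n(\lambda))$. Each term of $n(\lambda)$ either raises $p+|I|$, or preserves it and lowers the form degree. The inverse is thus polynomial in $\lambda$, and Lemma \ref{gauss}(c) proves (c).
\end{proof}

On a finite-dimensional pair,
\[
\dim\sH^j=\rk\delta^{2j}-2\rk\delta^{2j+1}+\rk\delta^{2j+2}.
\]
Since there are finitely many facets, we obtain the following.

\begin{cor}
The length of $\bigoplus_jH_D^j(X_\lambda)$ is bounded as $\lambda$ runs over the integrally dominant elements of $\lambda_0+\Lambda$. On each facet, the multiplicity of $E_{w\lambda}$ in $H_D^j(X_\lambda)$ is the restriction of a Zariski constructible function of $\lambda$. \qed
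\end{cor}

Suppose now that $X$ has infinitesimal character $\lambda_0$. Then $x=0$, and $\Omega_w(U_w,M)$ is the complex $\Omega(U_w,M)^\ft$ of invariant forms. For every $\gamma\in\ft$, define
\[
m_{X,w}(\gamma)=\dim H\big(\Omega(U_w,M)^\ft,\ d+\iota(\gamma)\big).
\]
The complex is the Cartan model of equivariant de Rham cohomology, specialized at $\gamma$. Call a function from a complex vector space to $\bZ_{\ge0}$ \emph{admissible} if it is Zariski upper semicontinuous, invariant under nonzero dilations, and constant modulo $2$.

\begin{cor}\label{conic}
If $X$ has infinitesimal character $\lambda_0$, then $m_{X,w}$ is admissible. For regular integrally dominant $\lambda$ with $w\lambda\in\ft^*$,
\[
[H_D(X_\lambda):E_{w\lambda}]=s\cdot m_{X,w}(w\lambda).
\]
In particular, proportional parameters give equal multiplicities.
\end{cor}

\begin{proof}
The elimination in Step 2 applies for all $\gamma\in\ft$. It gives $m_{X,w}(\gamma)=\dim V-2\rk\delta(\gamma)$ for a polynomial family of square-zero operators on a finite-dimensional space $V$. Multiplying forms of degree $i$ by $t^{-i}$ conjugates $d+\iota(\gamma)$ to $t^{-1}(d+\iota(t^2\gamma))$. So $m_{X,w}$ is admissible, and the formula follows from \eqref{model}.
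\end{proof}

\begin{cor}[\cite{MPV}]\label{index}
If $\fa=0$, then \eqref{mpv} holds. The sum may be taken over representatives of $W_\fk\backslash W$, with $a_w=\dim V_w^+-\dim V_w^-$.
\end{cor}

\begin{proof}
We may take $X$ irreducible. Compute the Euler characteristic of $\sD_\gamma(X_\lambda^\bullet)$ term by term. By Step 1, only sets $I\subset J$ contribute. For $u\in I$, the contribution is, up to sign, the Euler characteristic of $(\Omega_u(U_I,M),d)$, which is independent of $\lambda$. If $|I|\ge2$ it is zero, by Proposition \ref{local}(a) with $\lambda=\lambda_0$, $\gamma=u\lambda_0$ and a second element of $I$. So the total is $\sum_{w\lambda=\gamma}a_w$.

On the other hand, this Euler characteristic is the alternating sum of those of the pairs $\sD_\gamma(H^i(X_\lambda^\bullet))$. By Proposition \ref{mult}, it is the coefficient of $\widetilde E_\gamma$ in $I(X_\lambda)$. Hence $I(X_\lambda)=|W_\fk|^{-1}\sum_{w\in W}a_w\widetilde E_{w\lambda}$. The case $\lambda=\lambda_0$ of the same computation gives $a_{uw}=\sgn(u)a_w$ for $u\in W_\fk$.
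\end{proof}

\section{Constant multiplicities and jumps}

Let $\fg'_0$ be the sum of the noncompact simple ideals of $\fg_0$. Put $\ft'=\ft\cap\fg'$, and let $\gamma\mapsto\gamma'$ be the projection of $\ft$ onto $\ft'$. Call $G$ \emph{rigid} if $\fg_0'$ is $0$, $\so(n,1)$ with $n\geq2$, or $\fsl(3,\bR)$.

We will use the following remark several times. Suppose that $U_w=\Sigma\times\bC^k$ as a $T$-variety, with a linear action on $\bC^k$. Suppose also that $M|_{U_w}$ is the external product of a module $M'$ on $\Sigma$ with either $\cO$ or the delta module at $0$. Then
\begin{equation}\label{kunneth}
H\big(\Omega(U_w,M)^\ft,d+\iota(\gamma)\big)\cong H\big(\Omega(\Sigma,M')^\ft,d+\iota(\gamma)\big).
\end{equation}
Indeed, multiplication by $1$, respectively by $\delta(u)\,du_1\cdots du_k$, commutes with $d$ and $\iota$. It is a quasi-isomorphism for $d$ by the Poincar\'e lemma, and hence for $d+\iota(\gamma)$, because the form degree is bounded. For example, $M$ is equivariant for the subgroup of $\exp\fn_w$ coming from the compact ideals. So $m_{X,w}(\gamma)$ depends only on $\gamma'$.

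\begin{thm}\label{dichotomy}
\textup{(a)} Suppose that $G$ is rigid, that $X$ has finite length and regular infinitesimal character $\lambda_0$, and that $w\in W$. Then $[H_D(X_\lambda):E_{w\lambda}]$ is the same for all regular integrally dominant $\lambda\in\lambda_0+\Lambda$ with $w\lambda\in\ft^*$.

\textup{(b)} Suppose that $G$ is not rigid. There is a $\theta$-stable $R^+$ with the following property. For every admissible function $m$ on $\ft'$ there is a module $X$ of finite length, with infinitesimal character $\rho$, such that
\[
[H_D(X_\lambda):E_\lambda]=s\cdot m(\lambda')
\]
for all regular dominant $\lambda\in(\rho+\Lambda)\cap\ft^*$. In particular, the conclusion of \textup{(a)} fails for $G$.
\end{thm}

In the proof $R^+$ will be $\theta$-stable and $w=1$. We drop the subscript $w$ and put $N_K=\exp(\fn\cap\fk)$. A one-parameter subgroup of $T$ contracts $U$ to $y$, so the graded Nakayama lemma has two consequences. First, $T$-eigenfunctions whose differentials at $y$ form a basis are coordinates on $U$. Second, an equivariant map from a $T$-module to $U$ is a closed embedding if its differential at $0$ is injective. In particular $U\cong N_K\times\Sigma$, with $\Sigma=\fn\cap\fp$.

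\begin{proof}[Proof of Theorem \ref{dichotomy}(a)]
Suppose the multiplicity is nonzero at some $\lambda_1$; then $w\lambda_1$ is real. Replace $X$ by $X_{\lambda_1}$ and each parameter $\lambda$ by $w\lambda$, and use the positive system defined by $w\lambda_1$. This puts us in the situation just described. By $N_K$-equivariance, $M|_U=\cO\boxtimes M'$. We must show that the dimension of the right side of \eqref{kunneth} is the same for all regular $\gamma\in\ft$.

If $\fg'=0$, then $\Sigma$ is a point. For $\fsl(3,\bR)$, the weights of $\Sigma$ are $\beta$ and $2\beta$, where $\beta$ is the restriction of a simple root. Thus $\iota(\gamma)$ is a nonzero multiple of a fixed operator, and we rescale as in Corollary \ref{conic}.

For $\so(n,1)$, write $\fg'=\so(\bC^n\oplus\bC e)$, with $K$ fixing $e$, and put $r=\lfloor n/2\rfloor$. Borel subalgebras of $\fg'$ are isotropic flags $F_1\subset\dots\subset F_r$. The flag $y$ has a basis $f_1,\dots,f_r$ of $T$-eigenvectors in $\bC^n$. The functions
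\[
z_i(gy)=(gf_i,e)\qquad(g\in\exp\fn)
\]
are $N_K$-invariant and are coordinates on $\Sigma$. Their weights are linearly independent, and are restrictions of roots. Put $\Sigma_i=\{z_1=\dots=z_i=0\}$ and $\Sigma_{r+1}=\emptyset$. By Witt's theorem, each connected set $\Sigma_i\setminus\Sigma_{i+1}$ lies in a single $K$-orbit. So the support of each composition factor of $M'$ is one of the $\Sigma_i$.

We have $\Omega(\Sigma,M')^\ft=\bigoplus_IM'_I\,dz_I$, with $I\subset\{1,\dots,r\}$. Here $z_i\partial_i$ acts on $M'_I$ by $-1$ for $i\in I$ and by $0$ otherwise. The operator is $\sum_i(d_i+a_i\iota_i)$, where $d_i=dz_i\,\partial_i$, and $\iota_i$ is contraction with $z_i\partial_i$. The scalars $a_i$ are nonzero for regular $\gamma$. On invariant forms, the product of any two of the operators $d_i,\iota_i$ with the same index is zero, and operators with different indices anticommute.

Consequently, if a simple module has a nonzero invariant form, it has one, $v\,dz_I$, killed by all $d_i$ and $\iota_i$. The module is then the delta module of $\{z_i=0:i\in I\}$, and no other index set occurs in it. In view of the supports, $M'_I=0$ unless $I=\{1,\dots,i\}$ for some $i$. Call the corresponding summand $V_i$.

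A product of two operators with different indices can be computed along either side of a square of index sets. The four corners cannot all be initial segments, so the product is zero. Let $B_i\subset V_i$ be the sum of the images of all the operators, and let $A_i$ be a complement. The only nonzero blocks of $d+\iota(\gamma)$ are
\[
d_{i+1}:A_i\to B_{i+1},\qquad a_i\iota_i:A_i\to B_{i-1}.
\]
The graph of these blocks is a union of two paths. Rescaling the spaces at its vertices removes the factors $a_i$. So the cohomology does not depend on them.
\end{proof}

For (b), call a root \emph{transversal} if its root space is not contained in $\fk$. A \emph{chain} is a path $\alpha_1,\dots,\alpha_k$, $k\ge1$, in the Dynkin diagram such that $\alpha_1$ is transversal, the other $\alpha_j$ are compact imaginary, and $\ip{\alpha_{j-1}}{\alpha_j^\vee}=-1$.

\begin{lem}\label{roots}
If $G$ is not rigid, there is a $\theta$-stable $R^+$ with at least two $\theta$-orbits of transversal simple roots, such that every simple root of $\fg'$ is the last term of a chain.
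\end{lem}

\begin{proof}
In each noncompact simple ideal fix a transversal simple root $\alpha$. If the complexified ideal is simple with two root lengths, then $\theta$ is inner on it, and some short root is noncompact because short roots generate the root lattice. In that case choose $R^+$ so that $\alpha$ is short. The path from $\alpha$ to a compact simple root never passes from a long root to a short one. So the part of it starting at its last transversal vertex is a chain.

Suppose that there is only one orbit of transversal simple roots. Then $\fg_0'$ is simple. If the orbit has two elements, the Vogan diagram is that of $\fsl(3,\bR)$ or of $\so(2n-1,1)$ with $n\ge2$; see \cite[Chapter VI]{Kn}. These are excluded, so the orbit is $\{\alpha\}$. Replace $R^+$ by $s_\alpha R^+$, and $\alpha$ by $-\alpha$. For a neighbour $\beta$ of $\alpha$, the new simple root $s_\alpha\beta$ is noncompact exactly when $\ip\beta{\alpha^\vee}$ is odd. Some neighbour has this property unless $\alpha$ is the short simple root of $B_n$, $n\ge1$. That is the excluded case $\so(2n,1)$.
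\end{proof}

\begin{proof}[Proof of Theorem \ref{dichotomy}(b)]
Take $R^+$ from Lemma \ref{roots}, and let $\cU=KU$. It suffices to construct $K$-equivariant holonomic $\cD$-modules on the open set $\cU$. Their direct images on $\cB$ give $(\fg,K)$-modules of finite length and infinitesimal character $\rho$, and $m_{X,1}$ only involves $U$.

{\it Step 1: subvarieties.} Let $Q=Ky$, a closed orbit. For a simple root $\alpha$ and $Z\subset\cB$, let $Z*\alpha$ be the union of the projective lines of type $\alpha$ meeting $Z$. Take a chain $\alpha_1,\dots,\alpha_k$ and a transversal simple root $\alpha'\neq\alpha_1,\theta\alpha_1$. Put
\[
Z_0=Q,\qquad Z_j=Z_{j-1}*\alpha_j,\qquad Z'_j=Z_j*\alpha',\qquad \beta_j=\alpha_1+\dots+\alpha_j .
\]
The varieties $Z_j$ and $Z_j'$ are closed, irreducible and $K$-stable, and the $\beta_j$ are transversal roots. With $e_\beta$ denoting root vectors, we claim that
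\begin{align*}
Z_j\cap U&=N_K\exp(\bC e_{\beta_1}+\dots+\bC e_{\beta_j})\,y,\\
Z'_j\cap U&=N_K\exp(\bC e_{\beta_1}+\dots+\bC e_{\beta_j})\exp(\bC e_{\alpha'})\,y .
\end{align*}
Let $g=\exp(t_je_{\alpha_j})\cdots\exp(t_2e_{\alpha_2})\in N_K$. Then $g\exp(t_1e_{\alpha_1})g^{-1}y\in Z_j$. By the definition of a chain, for suitably normalized root vectors,
\[
\Ad(g)(t_1e_{\alpha_1})=t_1e_{\beta_1}+t_1t_2e_{\beta_2}+\dots+t_1\cdots t_je_{\beta_j}.
\]
These vectors are dense in the span of the $e_{\beta_i}$. This gives the inclusion $\supset$ for $Z_j$, and likewise for $Z'_j$. The $e_{\beta_i}$ and $e_{\alpha'}$ have nonzero images in $\fn/\fn\cap\fk$, with distinct $\ft$-weights. So the right sides are closed embedded affine spaces, of dimensions $\dim Q+j$ and $\dim Q+j+1$. The left sides have at most these dimensions, which proves the claim.

Thus all these varieties are smooth on $\cU$. They form a ladder of smooth divisors. The inclusions $Z_{j-1}\subset Z_j$ and $Z'_{j-1}\subset Z'_j$ have normal weight $\beta_j$ at $y$, and $Z_j\subset Z'_j$ has normal weight $\alpha'$. The ladders for all chains and all $\alpha'$ form a connected graph containing $Q$. Call a vertex $Z$ even or odd according to the parity of $\dim Z-\dim Q$.

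{\it Step 2: extensions.} Let $\Delta_Z$ be the delta module of $Z\cap\cU$. By \eqref{kunneth}, its cohomology for $d+\iota(\gamma)$ is a line. The line is spanned by the fundamental form $\delta(u)\,du$, where $u$ is a system of normal coordinates.

For an edge $Z\subset Z'$ with normal weight $\beta$, there are $K$-equivariant extensions
\[
0\to\Delta_{Z'}\to M_*\to\Delta_Z\to0,\qquad 0\to\Delta_Z\to M_!\to\Delta_{Z'}\to0 .
\]
The first comes from functions on $Z'$ with poles along $Z$, and the second is its dual. In adapted coordinates on $U$, \eqref{kunneth} reduces them to the modules $\bC[z,z^{-1}]$ and $\cD/\cD z\partial_z$ in one variable. In the first, $d+\iota(\gamma)$ sends $dz/z$ to $-\ip\gamma\beta$. In the second, it sends the generator $v$ to $\partial_zv\,dz$. After scaling the extension classes, the connecting maps in cohomology are therefore
\[
\kappa(Z,Z')=\ip\gamma\beta,\qquad \kappa(Z',Z)=1,
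\]
where the first argument is the quotient.

Now take a square matrix whose columns are labelled by even vertices and whose rows are labelled by odd vertices, with repetitions allowed. Suppose that each entry is a constant times $\kappa(\text{column},\text{row})$, and is zero for nonadjacent labels. Connecting maps depend linearly on extension classes. So this matrix is the connecting map of an extension of the sum of the column modules by the sum of the row modules. The cohomology of that extension has dimension twice the corank of the matrix.

{\it Step 3: walks.} Let $\gamma$ be regular, so that no $\kappa$ vanishes. A step from an even $Z$ to an odd $Z'$ is given the weight $\kappa(Z,Z')$, and the reverse step the inverse weight. The weight of a walk is the product of the weights of its steps. Walking from $Q$ to $Z_{j-1}$, around the square $Z_{j-1},Z_j,Z'_j,Z'_{j-1}$, and back to $Q$ gives the weight
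\[
\big(\ip\gamma{\beta_j}/\ip\gamma{\alpha'}\big)^{\pm1},
\]
according to the direction.

Fix a transversal simple root $\alpha_0$. Using the chains of length one to change denominators, we obtain each $\ip\gamma{\beta_j}/\ip\gamma{\alpha_0}$ as the weight of a closed walk at $Q$. By Lemma \ref{roots}, the roots $\beta_j$ of all chains span the dual of $\ft'$. So if $p$ is a homogeneous polynomial of degree $n$ on $\ft'$, then
\[
p(\gamma')\ip\gamma{\alpha_0}^{1-n}
\]
is a linear combination of the weights of finitely many walks from $Q$ to $Q*\alpha_0$.

We turn this into a matrix by the standard linearization trick. Take one column labelled $Q$ and one row labelled $Q*\alpha_0$. Add a new row or column for each interior position of each walk. For each step, put $\kappa$ in the corresponding entry, and multiply the entry of the last step of each walk by a constant. The matrix is square. The interior rows and columns form an invertible triangular block. Its Schur complement is the sum of the weights of the walks times the chosen constants, up to signs, and we can make it equal to $p(\gamma')\ip\gamma{\alpha_0}^{1-n}$. By Step 2 we obtain a module $M_p$ whose cohomology at a regular $\gamma$ has dimension $2$ if $p(\gamma')=0$, and $0$ otherwise.

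{\it Step 4: conclusion.} Let $m_0$ be the minimum of $m$. The sets $C_i=\{m\ge m_0+2i\}$, $i\geq1$, are Zariski closed cones. They decrease and have empty intersection, so only finitely many are nonempty. Define a nonempty $C_i$ by homogeneous polynomials $q_l$ of a common degree. Then $C_i$ has the same real points as the zero set of $p_i=\sum_lq_l\bar q_l$. All weights in $(\rho+\Lambda)\cap\ft^*$ are real. By Corollary \ref{conic}, the module
\[
\Delta_Q^{\oplus m_0}\oplus\bigoplus_iM_{p_i}
\]
has the required multiplicities.

Finally, $\dim\ft'\ge2$, so not all the $\lambda'$ lie on the line $\bC\rho'$. Taking for $m$ twice the indicator function of that line gives a nonconstant multiplicity.
\end{proof}

\begin{ex}
Let $G=SL(2,\bR)\times SL(2,\bR)$. The graph is a single square, and its four varieties are smooth on all of $\cB$. Let $D^+$ be the discrete series of $SL(2,\bR)$ attached to $y$. For $b\in\bC$ there is an extension
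\[
0\to(\bC\boxtimes D^+)\oplus(D^+\boxtimes\bC)\to X\to(D^+\boxtimes D^+)\oplus\bC\to0
\]
whose connecting map at $\lambda=(n_1,n_2)$ is $\left(\begin{smallmatrix}n_1&1\\ bn_2&1\end{smallmatrix}\right)$. For positive integers $n_1,n_2$, the type $E_\lambda$ occurs twice in $H_D(X_\lambda)$ if $n_1=bn_2$, and otherwise not at all. The two copies have opposite parity, so the index does not detect them.
\end{ex}

\section{Split groups and walls}\label{sec:split}

For split groups we can control all $\fk$-types at once, and also treat singular facets. The result shows that no homogeneity can be added to Theorem \ref{main}(c).

\begin{thm}\label{split}
Let $G$ be semisimple and split. Let $\lambda_1\in\rho+\Lambda$ be dominant, with facet $\Phi$, and let $Y$ be a module of finite length with infinitesimal character $\lambda_1$. Let $p$ be a polynomial on $\fh^*$, assumed homogeneous if $\Phi$ is open. Then there is a module $Y'$ of finite length, with infinitesimal character $\lambda_1$, whose translates to $\lambda\in\Phi\cap(\rho+\Lambda)$ satisfy, as $\fk$-modules,
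\[
H_D(Y'_\lambda)\cong\begin{cases}H_D(Y_\lambda)^{\oplus2}&\text{if }p(\lambda)=0,\\ 0&\text{if }p(\lambda)\ne0.\end{cases}
\]
\end{thm}

\begin{proof}
Let $\cR=\bC[[x]]^{W_\Phi}$, where $x\in\fh^*$ is now a formal variable, and let $\fm$ be its maximal ideal. For $\lambda\in\Phi$, the map $z\mapsto z(\lambda+x)$ identifies the completion of $Z(\fg)$ at $\lambda$ with $\cR$. Translation within $\Phi$ is an equivalence of categories \cite{BeG}, and it is $\cR$-linear \cite[Proposition 1.4]{BG}. The element $\Cas_\fg-\ip\lambda\lambda$ corresponds to $f_\lambda=2\ip\lambda x+\ip xx$. We compute in the $E_\gamma$-multiplicity spaces with $\gamma\in W\lambda$, where $D^2=-f_\lambda$.

Let $E$ be a finite-dimensional $K$-module. Since $G$ is split, $P_E=U(\fg)\otimes_{U(\fk)}E$ is free over $Z(\fg)$. Indeed, $S(\fg)^\fg$ restricts isomorphically onto $S(\fp)^K$, over which $S(\fp)$ is free \cite{KR}. So $D$ is injective on the multiplicity spaces of $P_E\otimes S$ under consideration, and $Du=f_\lambda u'$ implies $u=-Du'$. Hence $P_E/f_\lambda P_E$ has no Dirac cohomology there. Complete $f_\lambda$ to a system of polynomial generators of $Z(\fg)$ vanishing at $\lambda$, and divide by the other generators one at a time. The six-term exact sequences give $H_D(P_E/\fm_\lambda P_E)=0$. Thus projective objects of the category of finite length modules with infinitesimal character $\lambda$ have no Dirac cohomology.

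Choose an exact sequence
\[
0\to Y^{(1)}\to P_1\xrightarrow{\ \pi\ }P_0\to Y\to0,\qquad P_i=P_{E_i}/\fm_{\lambda_1}P_{E_i}.
\]
After translation, the two connecting maps give an isomorphism $b:H_D(Y_\lambda)\to H_D(Y^{(1)}_\lambda)$.

A linear form $v$ on $\fm/\fm^2$ defines a homomorphism $\cR\to\bC[\epsilon]$, where $\epsilon^2=0$. The modules $\widetilde P_i=P_{E_i}\otimes_{Z(\fg)}\bC[\epsilon]$ are free over $\bC[\epsilon]$, and $\pi$ lifts to $\widetilde\pi:\widetilde P_1\to\widetilde P_0$. If $\tilde a$ lifts $a\in Y^{(1)}$, then $\widetilde\pi\tilde a=\epsilon u$ for some $u$. Let $t_v(a)$ be the image of $u$ in $Y$. This defines a module map $t_v:Y^{(1)}\to Y$, and the construction commutes with translation. We claim that on $H_D(Y_\lambda)$,
\begin{equation}\label{eisenbud}
t_v\circ b=-v(f_\lambda).
\end{equation}
Lift a cocycle $z$ to $z_0$ in the translate of $\widetilde P_0$, tensored with $S$. Write $Dz_0=\widetilde\pi z_1+\epsilon u$. Then $b(z)$ is represented by $Dz_1$ modulo $\epsilon$, and
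\[
\widetilde\pi Dz_1=D^2z_0-\epsilon Du=\epsilon\big(-v(f_\lambda)z_0-Du\big).
\]
This proves \eqref{eisenbud}.

If $\Phi$ is open, the functions $\lambda\mapsto v(f_\lambda)$ are all the linear forms. Otherwise the class of $\ip xx$ in $\fm/\fm^2$ is independent of the invariant linear forms, and we get all affine functions on the span of $\Phi$. In either case $p|_\Phi$ is a homogeneous polynomial, of some degree $n$, in such functions.

Put $Y^{(i+1)}=(Y^{(i)})^{(1)}$. By \eqref{eisenbud}, a suitable linear combination of composites $t_{v_1}\cdots t_{v_n}$ is a map $Y^{(n)}\to Y$ which induces $p(\lambda)$ times an isomorphism on the Dirac cohomology of each translate. Let $Y'$ be the kernel of the resulting surjection $Y^{(n)}\oplus P_0\to Y$. The six-term exact sequence gives the assertion.
\end{proof}

Every finite length module with dominant infinitesimal character $\lambda_1$ is the space of global sections of its localization. By (L2), $Y'$ is therefore a translate of a module with regular infinitesimal character. So these examples belong to the families of Theorem \ref{main}.

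\begin{ex}
Let $G$ be split and of equal rank, and let $Y$ be trivial. Every translate of $Y$ in the open dominant chamber has nonzero Dirac cohomology. Iterating Theorem \ref{split} gives a module whose regular dominant translates have nonzero Dirac cohomology exactly on a prescribed algebraic cone. Thus the persistence of nonvanishing, proved for the index in \cite[Corollary 4.10]{MPV}, fails for Dirac cohomology.

On a singular facet, take for $Y$ a limit of discrete series for a positive system whose simple roots are all noncompact. Its translates along the facet again have nonzero Dirac cohomology. For $G=SL(2,\bR)^{n+1}$ and any polynomial $p$ in $n$ variables, we obtain one module whose translate to $(k_1,\dots,k_n,0)$, with the $k_i$ positive integers, has nonzero Dirac cohomology exactly when $p(k_1,\dots,k_n)=0$.
\end{ex}

\begin{thebibliography}{MPVZ}

\bibitem[AM]{AM} A. Alekseev, E. Meinrenken, \emph{Lie theory and the Chern--Weil homomorphism}, Ann. Sci. \'Ecole Norm. Sup. 38 (2005).

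\bibitem[AB]{AB} L. Avramov, R.-O. Buchweitz, \emph{Support varieties and cohomology over complete intersections}, Invent. Math. 142 (2000).

\bibitem[BPT]{BPT} D. Barbasch, P. Pand\v zi\'c, P. Trapa, \emph{Dirac index and twisted characters}, arXiv:1606.05425.

\bibitem[B]{B} H. Bass, \emph{Finitistic dimension and a homological generalization of semi-primary rings}, Trans. Amer. Math. Soc. 95 (1960).

\bibitem[BB1]{BB1} A. Beilinson, J. Bernstein, \emph{Localisation de $\fg$-modules}, C. R. Acad. Sci. Paris 292 (1981).

\bibitem[BB2]{BB2} A. Beilinson, J. Bernstein, \emph{A generalization of Casselman's submodule theorem}, in: Representation Theory of Reductive Groups, Progr. Math. 40, Birkh\"auser, 1983.

\bibitem[BG]{BG} A. Beilinson, V. Ginzburg, \emph{Wall-crossing functors and $\cD$-modules}, Represent. Theory 3 (1999).

\bibitem[BeG]{BeG} J. Bernstein, S. Gelfand, \emph{Tensor products of finite and infinite dimensional representations of semisimple Lie algebras}, Compositio Math. 41 (1980).

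\bibitem[C]{C} J. Carlson, \emph{The variety of an indecomposable module is connected}, Invent. Math. 77 (1984).

\bibitem[DW]{DW} C.-P. Dong, K. D. Wong, \emph{On the Dirac series of $U(p,q)$}, arXiv:2003.07165.

\bibitem[E]{E} D. Eisenbud, \emph{Homological algebra on a complete intersection, with an application to group representations}, Trans. Amer. Math. Soc. 260 (1980).

\bibitem[EL]{EL} S. Evens, J.-H. Lu, \emph{Poisson harmonic forms, Kostant harmonic forms, and the $S^1$-equivariant cohomology of $K/T$}, Adv. Math. 142 (1999).

\bibitem[H]{H} J.-S. Huang, \emph{Dirac cohomology, elliptic representations and endoscopy}, arXiv:1511.07618.

\bibitem[HP]{HP} J.-S. Huang, P. Pand\v zi\'c, \emph{Dirac cohomology, unitary representations and a proof of a conjecture of Vogan}, J. Amer. Math. Soc. 15 (2002).

\bibitem[HPR]{HPR} J.-S. Huang, P. Pand\v zi\'c, D. Renard, \emph{Dirac operators and Lie algebra cohomology}, Represent. Theory 10 (2006); arXiv:math/0503582.

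\bibitem[Kn]{Kn} A. Knapp, \emph{Lie Groups Beyond an Introduction}, second edition, Birkh\"auser, 2002.

\bibitem[Ko]{Ko} B. Kostant, \emph{A cubic Dirac operator and the emergence of Euler number multiplets of representations for equal rank subgroups}, Duke Math. J. 100 (1999).

\bibitem[KR]{KR} B. Kostant, S. Rallis, \emph{Orbits and representations associated with symmetric spaces}, Amer. J. Math. 93 (1971).

\bibitem[MPV]{MPV} S. Mehdi, P. Pand\v zi\'c, D. Vogan, \emph{Translation principle for Dirac index}, Amer. J. Math. 139 (2017); arXiv:1504.08307.

\bibitem[MPVZ]{MPVZ} S. Mehdi, P. Pand\v zi\'c, D. Vogan, R. Zierau, \emph{Dirac index and associated cycles of Harish-Chandra modules}, arXiv:1712.04169.

\bibitem[MP]{MP} S. Mehdi, R. Parthasarathy, \emph{Dirac cohomology and translation functors}, J. Algebra 375 (2013).

\bibitem[PS]{PS} P. Pand\v zi\'c, P. Somberg, \emph{Higher Dirac cohomology of modules with generalized infinitesimal character}, Transform. Groups 21 (2016).

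\bibitem[V]{V} D. Vogan, \emph{Representations of Real Reductive Lie Groups}, Birkh\"auser, 1981.

\end{thebibliography}

\end{document}
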